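\documentclass[prd,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\bk}{{\bf k}}
\newcommand{\bK}{{\bf K}}
\newcommand{\br}{{\bf r}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bp}{{\bf p}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Plasmon and electron production from dark matter scattering:\\
exact constraints and a revised rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive two constraints on the electronic excitations produced when dark matter
strikes a nucleus in a crystal. Both hold to all orders in the electron--ion and
electron--electron interactions. The first fixes long-wavelength plasmon emission
in terms of optical data, with no effective ion charge. The second is a sum rule
for the entire Migdal spectrum. The formula now used for semiconductors fails both
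in Si: it implies about 7 times the measured third moment of the valence optical
absorption, and carries about 4 times the weight that the sum rule allows. We trace
the failure to the use of an electrostatic ion charge together with a diagonal loss
function. Replacing this charge by a pseudopotential form factor removes both
discrepancies with no fitted parameter. We estimate that the Migdal rate in Si
above 5~eV is roughly 6 times smaller than currently assumed.
\end{abstract}

\maketitle

\section{Introduction}

Nuclear recoils from sub-GeV dark matter (DM) are usually too soft to be seen
directly. Searches with semiconductors therefore rely on the small probability
that the collision also excites electrons. The resulting limits on the DM--nucleon
cross section, such as those of SENSEI~\cite{SENSEI}, are inversely proportional
to this probability, which has not yet been measured in a solid.

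Kozaczuk and Lin~\cite{KL} computed the probability for plasmon emission by
treating the recoiling ion as a point charge in a homogeneous dielectric.
Refs.~\cite{KKL,Liang} showed that plasmon emission is the resonant part of the
Migdal effect and included the electron--hole continuum. For an ion of mass $m_N$,
velocity $\bv$ and energy $E_R=m_Nv^2/2$, the result is
\begin{equation}\label{eq:std}
\frac{dP}{d\omega}=\frac{4\alpha}{\omega^4}\int\!\frac{d^3k}{(2\pi)^3}\,
Z(k)^2\,(\bv\cdot\hat\bk)^2\,\im\!\left(\frac{-1}{\epsilon(\bk,\omega)}\right).
\end{equation}
The charge $Z(k)$ is taken to be either the valence or the electrostatic form
factor $Z_{\rm ion}(k)$ of the nucleus and core, which rises from 4 to 14 in Si.
This formula is implemented in \texttt{DarkELF}~\cite{DarkELF}. The framework has
been extended to the phonon regime~\cite{Liang2,Berghaus}, to general DM
operators~\cite{BEM}, and to anisotropic response~\cite{Aniso}.

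Eq.~\ref{eq:std} keeps only the part of the loss function that is diagonal in
reciprocal lattice vectors. The full matrix expression is
known~\cite{KKL,Berghaus}, and Ref.~\cite{KKL} reported that the other terms change
the rate by no more than an $O(1)$ amount. They continue to be omitted in rate
calculations~\cite{DarkELF,Aniso}.

In this work we sum these terms in two cases where it can be done exactly. At long
wavelengths, the channel containing the plasmon is determined by the optical
dielectric function (Eq.~\ref{eq:soft}). After integrating over all wavelengths,
the third moment of the spectrum is determined by ground-state quantities
(Eq.~\ref{eq:sumrule}), or equivalently by optical and phonon data
(Eq.~\ref{eq:sumrule2}). These results confirm the small-$k$ plasmon rate of
Ref.~\cite{KL}. They also show that the usual choices of $Z(k)$ substantially
overestimate the continuum, which dominates the signal.

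Several ingredients come from earlier work. The long-wavelength identity is the
absorptive part of the translational sum rule for nonadiabatic lattice
response~\cite{DCS,Stengel}, and is the crystal counterpart of the atomic
Migdal--photoabsorption relation~\cite{Liu}. We also use Hopfield's optical
relations~\cite{Hopfield65,Hopfield70} and the pseudopotential
idea~\cite{PK}, which is standard in electron--phonon physics. Sum rules have been
used to bound DM--electron scattering~\cite{Lasenby,Barker}. To our knowledge, the
constraints on the crystal Migdal spectrum, the failure of the standard
prescription, and the revised rate are new.

Sec.~\ref{sec:gas} treats an electron gas and identifies the charge that belongs
in Eq.~\ref{eq:std}. Sec.~\ref{sec:semi} derives the two constraints, with a second
derivation of the first in Appendix~\ref{app:qm}. Sec.~\ref{sec:rate} applies them
to Si, and Sec.~\ref{sec:disc} summarizes what remains open. We set $\hbar=c=1$ and
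$e^2=4\pi\alpha$.

\section{Electronic excitation in an electron gas}\label{sec:gas}

Consider $N$ identical ions in a volume $V$, with density $n_N=N/V$. Each acts on
the electrons through a local potential $w(r)$, whose Fourier transform we write as
\begin{equation}
w(k)=-\frac{4\pi\alpha Z(k)}{k^2},\qquad Z_0\equiv Z(0).
\end{equation}
This covers the all-electron problem, where $Z(k)$ is the atomic number, as well as
models with frozen cores. The electronic and ionic plasma frequencies are
\begin{equation}
\omega_p^2=\frac{4\pi\alpha Z_0n_N}{m_e},\qquad
\Omega_N^2=\frac{4\pi\alpha Z_0^2n_N}{m_N}.
\end{equation}
Let $H$ be the interacting Hamiltonian at fixed ion positions $\bR_I$, with
eigenstates $|n\rangle$ and excitation energies $\omega_n$. Up to a c-number, the
force on ion $I$ is
\begin{equation}\label{eq:force}
\bF_I=-\nabla_{\bR_I}H=\int\!\frac{d^3k}{(2\pi)^3}\,i\bk\,w(k)\,
e^{-i\bk\cdot\bR_I}\rho(\bk),\qquad \rho(\bk)=\sum_ae^{i\bk\cdot\br_a},
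\end{equation}
where $a$ labels the electrons.

Suppose that the ion acquires velocity $\bv$ at $t=0$. In the basis of
instantaneous eigenstates, the excitation amplitude to first order in $\bv$ is
\begin{equation}
c_n(t)=-\int_0^t\!dt'\,e^{i\omega_nt'}\,\bv\cdot\langle n|\nabla_{\bR_I}0\rangle,
\qquad
\langle n|\nabla_{\bR_I}0\rangle=\frac{\langle n|\bF_I|0\rangle}{\omega_n}.
\end{equation}
The upper limit describes the cloud carried by the moving ion, and disappears as
the ion slows down smoothly. The lower limit gives real transitions, with
\begin{equation}\label{eq:master}
\frac{dP}{d\omega}=\frac{1}{\omega^4}\sum_{n\neq0}
|\langle n|\bv\cdot\bF_I|0\rangle|^2\,\delta(\omega-\omega_n).
\end{equation}
The same matrix element follows when the lattice is quantized~\cite{Berghaus,ER}.
Eq.~\ref{eq:master} assumes that the DM scatters from one nucleus at a time, and
that $\omega$ is large compared with phonon energies and with $\bk\cdot\bv$. These
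assumptions also underlie Eq.~\ref{eq:std}. By ``exact'' we will mean exact for
Eq.~\ref{eq:master}.

The force is already of first order in $w$. To leading order in $w$ we may
therefore use the eigenstates of the uniform interacting gas. Different momenta
then do not interfere, and
\begin{equation}\label{eq:fdt}
\frac1V\sum_n|\langle n|\rho(\bk)|0\rangle|^2\,\delta(\omega-\omega_n)
=\frac{k^2}{4\pi^2\alpha}\im\!\left(\frac{-1}{\epsilon(\bk,\omega)}\right).
\end{equation}
Inserting Eqs.~\ref{eq:force} and~\ref{eq:fdt} into Eq.~\ref{eq:master} gives
Eq.~\ref{eq:std}.

In a crystal, momenta differing by a reciprocal lattice vector $\bK$ do interfere,
with a phase $e^{i\bK\cdot\bR_I}$. Dropping these terms amounts to averaging the
position of the struck ion over the unit cell. This is a controlled step when $w$
perturbs the electrons weakly. The electrostatic potential of a Si ion is not weak,
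since it is deep enough to bind the core shells. Valence orbitals must be
orthogonal to those shells, and the resulting repulsion cancels much of the
attraction~\cite{PK}. The cancellation occurs only at the true ion positions, so
the average loses it even if the diagonal loss function is known perfectly.

The cancellation can instead be built into $w$ before expanding, by using a weak
pseudopotential. For Si we take the bare ionic potential of Appelbaum and
Hamann~\cite{AH}, which was constructed to reproduce the band structure. Its
Fourier transform (Appendix~\ref{app:num}) gives
\begin{equation}\label{eq:Zps}
Z_{\rm ps}(k)=\left(4+0.307\,x^2-0.856\,x^4\right)e^{-0.410\,x^2},
\qquad x=ka_0=\frac{k}{3.73~{\rm keV}}.
\end{equation}
Our revised spectrum is Eq.~\ref{eq:std} with $Z=Z_{\rm ps}$. Whereas
$Z_{\rm ion}(k)$ grows with $k$, the charge $Z_{\rm ps}(k)$ falls and crosses zero
at 5.7~keV, in the middle of the range that dominates the integral.

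In a metal the difference can be checked against data. At low frequency the
Lindhard function has $\im\epsilon=2\alpha m_e^2\omega/k^3$ for $k<2k_F$, where
$k_F$ is the Fermi momentum. Eq.~\ref{eq:std} then becomes
\begin{equation}\label{eq:gamma}
\frac{dP}{d\omega}=\frac{2E_R\,\gamma}{\pi\omega^3},\qquad
\gamma=\frac{4\alpha^2m_e^2}{3\pi m_N}\,L,\qquad
L=\int_0^{2k_F}\frac{dk}{k}\,\frac{Z(k)^2}{\epsilon(k,0)^2}.
\end{equation}
The coefficient $\gamma$ is measurable. By the golden rule, an ion oscillating with
amplitude $\bu$ loses power
$\frac{\pi\omega}{2}\sum_n|\langle n|\bu\cdot\bF_I|0\rangle|^2\delta(\omega-\omega_n)$.
Dividing by its energy $m_N\omega^2u^2/2$ and comparing with Eq.~\ref{eq:master}
identifies $\gamma$ as the rate at which electrons damp the vibrational energy. The
electron--lattice heat transfer coefficient at high temperature is therefore
$G=3n_Nk_B\gamma$~\cite{Allen}.

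For Al, a constant $Z=3$ gives $L\approx3.3$ and
$G\approx29\times10^{17}~{\rm W\,m^{-3}K^{-1}}$, and $Z_{\rm ion}(k)$ gives more.
Time-resolved measurements give about $(2.5\text{--}5)\times10^{17}$ in the same
units, depending on the analysis~\cite{LZC,Waldecker}. Ashcroft's
pseudopotential~\cite{Ashcroft}, $Z(k)=3\cos(1.12\,ka_0)$, gives $L\approx0.53$ and
$G\approx4.7\times10^{17}$. Thus the electrostatic charge overestimates the
low-energy Migdal probability by a factor of about 6 or more, even in a nearly
free electron metal.

\section{Electronic excitation in semiconductors}\label{sec:semi}

Covalent bonding makes an expansion in $w$ less reliable, so we now work to all
orders. We take the diamond lattice of Si and Ge. It has cubic site symmetry and
two sublattices that are exchanged by inversion. Define
\begin{equation}
\bF_\pm(\bk)=\sum_Is_I^\pm\,e^{i\bk\cdot\bR_I}\bF_I,\qquad
S_\bK=\frac1N\sum_Ie^{i\bK\cdot\bR_I},
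\end{equation}
where $s_I^+=1$, and $s_I^-=\pm1$ on the two sublattices.

For a state of crystal momentum $\bk$, the quantity
$e^{i\bk\cdot\bR_I}\langle n|\bF_I|0\rangle$ is constant on each sublattice. It
therefore equals $\langle n|\bF_+\pm\bF_-|0\rangle/N$. The cross term cancels when
Eq.~\ref{eq:master} is averaged over the struck ion, leaving an integral over the
Brillouin zone,
\begin{equation}\label{eq:channels}
\frac{dP}{d\omega}=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\,(p_++p_-),\qquad
p_\pm=\frac{1}{n_N^2V\omega^4}\sum_n
|\langle n|\bv\cdot\bF_\pm(\bk)|0\rangle|^2\,\delta(\omega-\omega_n).
\end{equation}
At $k=0$ the operator $\bF_-$ is even under inversion and cannot source a
macroscopic electric field. The long-wavelength plasmon appears only in $p_+$.

\subsection{Long wavelengths}

To find $p_+$, displace every ion by
${\rm Re}[\bu\,e^{i\bk\cdot\bR_I-i\omega t}]$. The perturbation is
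$-\frac12\bu\cdot\bF_+(\bk)e^{-i\omega t}+{\rm h.c.}$, so the absorbed power per
unit volume is
\begin{equation}\label{eq:power}
\dot W=\frac{\pi}{2}\,n_N^2\,\omega^5\,p_+\big|_{\bv\to\bu}.
\end{equation}
We now compute the same power classically. We use the standard property that, for
$k\to0$ at fixed $\omega$, the response is regular once the macroscopic field $\bE$
has been separated~\cite{PCM}. Retardation is neglected, so physically the limit
means $\omega\ll k\ll1/a_0$.

In this limit the lattice moves rigidly. In its rest frame, each electron feels the
unperturbed crystal, the force $-e\bE$, and the inertial force $m_e\omega^2\bu$.
The last two are equivalent to a uniform field
\begin{equation}
\bE_{\rm eff}=\bE-\frac{m_e\omega^2}{e}\,\bu .
\end{equation}
The response to a uniform field defines the optical dielectric function
$\epsilon(\omega)$, including local fields, excitons and core polarization. The
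induced polarization is $(\epsilon-1)\bE_{\rm eff}$. It is the same in the
laboratory frame, because translating a neutral crystal carries no current. The
dissipated power is $\dot W=\frac{\omega}{2}\im\epsilon\,|\bE_{\rm eff}|^2$.

For $\bu\perp\bk$ no macroscopic charge builds up, and $\bE=0$. For
$\bu\parallel\bk$, Gauss's law requires $\bE+(\epsilon-1)\bE_{\rm eff}=0$, which
gives $\bE_{\rm eff}=-m_e\omega^2\bu/(e\epsilon)$. Comparing with
Eq.~\ref{eq:power}, we obtain the first constraint:
\begin{equation}\label{eq:soft}
\lim_{k\to0}p_+=\frac{m_e^2}{4\pi^2\alpha\,n_N^2}\left[
(\bv\cdot\hat\bk)^2\im\!\left(\frac{-1}{\epsilon(\omega)}\right)
+|\bv\times\hat\bk|^2\im\epsilon(\omega)\right].
\end{equation}

The first term contains the plasmon. It equals the small-$k$ integrand of
Eq.~\ref{eq:std} with the replacement
\begin{equation}\label{eq:Zeff}
Z\;\to\;\frac{m_e\omega^2}{4\pi\alpha\,n_N}.
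\end{equation}
At the Si plasmon energy of 16.6~eV this is 4.0. The charge assumed in
Ref.~\cite{KL} is therefore correct on the pole. Away from the pole,
Eq.~\ref{eq:Zeff} cancels the factor $\omega^{-4}$ in the line shape.

The second term tests the continuum. From Eq.~\ref{eq:force},
\begin{equation}
\bF_+(\bk)=in_N\sum_\bK S_\bK^*\,(\bk+\bK)\,w(|\bk+\bK|)\,\rho(\bk+\bK).
\end{equation}
Take $\bv\perp\bk$ and $k\to0$, and drop the interference between different $\bK$,
exactly as in Eq.~\ref{eq:std}. With Eq.~\ref{eq:fdt} and cubic symmetry,
Eq.~\ref{eq:soft} then requires
\begin{equation}\label{eq:test}
\im\epsilon(\omega)\simeq\frac{\omega_p^4}{3\omega^4}\sum_{\bK\neq0}|S_\bK|^2\,
\frac{Z(K)^2}{Z_0^2}\,\im\!\left(\frac{-1}{\epsilon(\bK,\omega)}\right).
\end{equation}
This has the form of Hopfield's expression for absorption in a nearly free electron
metal~\cite{Hopfield65}. The right side is the integrand of Eq.~\ref{eq:std}
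sampled at reciprocal lattice vectors, and the left side is its measured value.
Any prescription for Eq.~\ref{eq:std} thus predicts the optical absorption.

\subsection{All wavelengths}

Let $E_0$ be the ground-state energy as a function of the ion positions.
Second-order perturbation theory gives
\begin{equation}\label{eq:second}
\nabla_{\bR_I}^2E_0=\langle0|\nabla_{\bR_I}^2H|0\rangle
-2\sum_{n\neq0}\frac{|\langle n|\bF_I|0\rangle|^2}{\omega_n}.
\end{equation}
The left side is the trace of the on-site force constant. It equals
$3m_N\langle\omega_{\rm ph}^2\rangle$, where the average is over the phonon density
of states. By Eq.~\ref{eq:master} and cubic symmetry, the sum on the right is
$(3/v^2)\int d\omega\,\omega^3\,dP/d\omega$.

The Coulomb potential of the other ions has zero Laplacian, so the remaining term
involves only the electron density $n(\br)$. For $S_\bK\neq0$, write its Fourier
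coefficients as $n_NS_\bK^*f(\bK)$. Then $f$ is the X-ray form factor of the
electrons included in $H$, with $f(0)=Z_0$, and
\begin{equation}
\langle0|\nabla_{\bR_I}^2H|0\rangle=\int\!d^3r\,n(\br)\,\nabla^2w(\br-\bR_I)
=m_N\Omega_N^2\,(1+\Sigma),
\end{equation}
where
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{\bK\neq0}|S_\bK|^2\,\frac{Z(K)f(\bK)}{Z_0^2}.
\end{equation}
Eq.~\ref{eq:second} now gives the second constraint:
\begin{equation}\label{eq:sumrule}
\int_0^\infty\!d\omega\,\omega^3\frac{dP}{d\omega}
=E_R\left[\frac{\Omega_N^2}{3}\,(1+\Sigma)-\langle\omega_{\rm ph}^2\rangle\right].
\end{equation}
It includes both channels, all crystal momenta and all off-diagonal terms. Since
the integrand is nonnegative, it bounds the weight in any energy window from above.

We can also eliminate $w$ in favor of optical data. Let $\bm\Pi$ be the total
electron momentum and $U$ the lattice potential without its $\bK=0$ term. The Kubo
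formula gives~\cite{Hopfield70}
\begin{equation}\label{eq:hopfield}
\int_0^\infty\!d\omega\,\omega^3\im\epsilon
=\frac{4\pi^2\alpha}{m_e^2V}\sum_n\omega_n|\langle n|\Pi_x|0\rangle|^2
=\frac{2\pi^2\alpha}{3m_e^2V}\int\!d^3r\,n\,\nabla^2U
=\frac{\pi}{6}\,\omega_p^4\,\Sigma .
\end{equation}
In the second step we wrote the sum as
$\frac12\langle[\Pi_x,[H,\Pi_x]]\rangle$ and used cubic symmetry.

At large imaginary frequency, the Kramers--Kronig relation and
Eq.~\ref{eq:hopfield} imply
$\epsilon(iy)=1+\omega_p^2/y^2-\Sigma\,\omega_p^4/(3y^4)+o(y^{-4})$. The $y^{-4}$
coefficient of $1/\epsilon(iy)$ is then $\omega_p^4(1+\Sigma/3)$. The
Kramers--Kronig relation for $1/\epsilon$ turns this into
$\int d\omega\,\omega^3\im(-1/\epsilon)=\frac{\pi}{6}\omega_p^4(\Sigma+3)$, as in
Ref.~\cite{Altarelli}.

Now define the optical spectrum
\begin{equation}\label{eq:Popt}
\frac{dP_{\rm opt}}{d\omega}=\frac{m_e^2v^2}{4\pi^2\alpha\,n_N}\left[
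\frac13\im\!\left(\frac{-1}{\epsilon(\omega)}\right)
+\frac23\im\epsilon(\omega)\right].
\end{equation}
This is what Eqs.~\ref{eq:channels} and~\ref{eq:soft} give if $p_+$ and $p_-$ are
both replaced by the angular average of Eq.~\ref{eq:soft}. For a dilute medium it
reduces to the atomic result of Ref.~\cite{Liu}. By the two moments just derived,
its third moment is $E_R\Omega_N^2(1+\Sigma)/3$. Hence
\begin{equation}\label{eq:sumrule2}
\int_0^\infty\!d\omega\,\omega^3
\left(\frac{dP}{d\omega}-\frac{dP_{\rm opt}}{d\omega}\right)
=-E_R\,\langle\omega_{\rm ph}^2\rangle .
\end{equation}
No model quantity remains in this relation. In a stable crystal, the third moment
of the Migdal spectrum is always smaller than that of the optical spectrum.

\section{Rate results}\label{sec:rate}

We apply the constraints to the valence electrons of Si, for which $Z_0=4$,
$\omega_p=16.6$~eV, $\Omega_N=147$~meV and
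$\langle\omega_{\rm ph}^2\rangle^{1/2}\approx45$~meV. We use the window
$\omega<\Lambda=43$~eV, well below the core edge at 100~eV. All numbers are hand
evaluations from closed-form expressions and rounded literature values, as
described in Appendix~\ref{app:num}.

In Eq.~\ref{eq:std} we use the Lindhard function. Above about 5~eV, the resulting
Si spectrum agrees well with the one obtained from density functional theory
(Fig.~5 of Ref.~\cite{DarkELF}). Lower energies contribute only about 10\% of the
moments considered here.

Define the dimensionless moments
\begin{equation}
J_T=\frac{6}{\pi\omega_p^4}\int_0^\Lambda\!d\omega\,\omega^3\im\epsilon(\omega),
\qquad
J=\frac{3}{E_R\Omega_N^2}\int_0^\Lambda\!d\omega\,\omega^3\frac{dP}{d\omega}.
\end{equation}
Eqs.~\ref{eq:test} and~\ref{eq:std} predict
\begin{equation}\label{eq:Jdiag}
J_T=\sum_{\bK\neq0}|S_\bK|^2\frac{Z(K)^2}{Z_0^2}\,I(K),\qquad
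J=\frac{1}{n_N}\int\!\frac{d^3k}{(2\pi)^3}\frac{Z(k)^2}{Z_0^2}\,I(k),
\end{equation}
where
\begin{equation}
I(k)=\frac2\pi\int_0^\Lambda\frac{d\omega}{\omega}\,
\im\!\left(\frac{-1}{\epsilon(k,\omega)}\right).
\end{equation}
The inputs are listed in Table~\ref{tab:in} and the results in
Table~\ref{tab:out}.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$ka_0$ & shell & $\sum|S_\bK|^2$ & $I(k)$ & $Z_{\rm ion}$ & $Z_{\rm ps}$ & $f$\\
\hline
0.50 &       &    & 0.826 & 4.12 & 3.63    & \\
1.06 & (111) & 4  & 0.491 & 4.52 & 2.06    & 1.25\\
1.40 &       &    & 0.292 & 4.88 & 0.59    & \\
1.73 & (220) & 12 & 0.154 & 5.30 & $-0.81$ & $-0.04$\\
2.03 & (311) & 12 & 0.054 & 5.72 & $-1.72$ & $-0.26$\\
2.45 & (400) & 6  & 0.008 & 6.36 & $-2.14$ & $-0.19$\\
2.67 & (331) & 12 & 0.002 & 6.71 & $-2.01$ & $-0.04$\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:in} Inputs for Si. The third column is summed over each shell
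of reciprocal lattice vectors. The last is the valence form factor from X-ray data.}
\end{table}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $J_T$ & $J$ & $L$ & $10^5\,P(\omega>5~{\rm eV})$\\
\hline
Eq.~\ref{eq:std} with $Z_{\rm ion}(k)$ & 7.3  & 8.1 & 8.9 & 2.6--2.7\\
Eq.~\ref{eq:std} with $Z=4$            & 4.5  & 5.4 & 6.0 & 1.7--1.8\\
Eq.~\ref{eq:std} with $Z_{\rm ps}(k)$  & 0.74 & 1.3 & 1.1 & 0.3--0.4\\
\hline
Required by Eqs.~\ref{eq:soft} and~\ref{eq:sumrule}
                                       & $\approx0.95$ & $\lesssim2$ & & \\
Optical estimate, Eq.~\ref{eq:Popt}    & & & & 0.4\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:out} Three choices of charge compared with the constraints. The
last column is an estimate for $E_R=1$~eV and scales linearly with $E_R$. Its
ranges show the two normalizations in Eq.~\ref{eq:Pth} and are not error bars.}
\end{table}

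Optical data~\cite{Aspnes,Palik} give $J_T\approx0.95$. The standard choice
$Z_{\rm ion}(k)$ predicts 7.3, and the (111) shell alone contributes 2.5. This
comparison does not involve a pseudopotential. It shows that the standard
prescription is too large by a factor of 7--8 in the channel where the exact answer
is known. The sum is dominated by momenta of 4--8~keV, which also dominate the full
rate.

The sum rule tests whether other channels could compensate. For the valence
Hamiltonian defined by Eq.~\ref{eq:Zps}, with $f$ taken from X-ray data,
Table~\ref{tab:in} gives $\Sigma\approx1.2$. We expect an error of a few tenths
from higher shells and from the difference between the true and pseudo valence
densities. Eq.~\ref{eq:hopfield} provides an independent check: $\Sigma$ should
exceed the measured $J_T\approx0.95$ by the valence weight above $\Lambda$, and it
is indeed slightly larger. Eq.~\ref{eq:sumrule} then gives, to all orders in this
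potential,
\begin{equation}\label{eq:bound}
J\;\le\;1+\Sigma-\frac{3\langle\omega_{\rm ph}^2\rangle}{\Omega_N^2}
\;\approx\;1+1.2-0.3\;\approx\;2 .
\end{equation}
The standard prescription has $J\approx8$, which would require $\Sigma>7$. A
constant charge also violates the bound. The revised spectrum satisfies it and
reproduces $J_T$ to about 25\%, with nothing adjusted.

\subsection{Consequences for low-threshold experiments}

The event rate per unit target mass is~\cite{KL,Berghaus}
\begin{equation}
\frac{dR}{d\omega}=\frac{\rho_\chi}{m_\chi m_N}\int\!dE_R
\int_{v_{\min}}\!d^3v_\chi\,v_\chi f_\chi(\bv_\chi)\,
\frac{d\sigma}{dE_R}\,\frac{dP}{d\omega},\qquad
v_{\min}=\frac{m_NE_R/\mu_{\chi N}+\omega}{\sqrt{2m_NE_R}}.
\end{equation}
Here $\rho_\chi$ and $f_\chi$ are the DM density and velocity distribution,
$\mu_{\chi N}$ is the DM--nucleus reduced mass, and $\sigma$ is the elastic cross
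section. Since $dP/d\omega$ is $E_R$ times a function of $\omega$, a change in that
function rescales $dR/d\omega$ by the same factor for every DM mass, mediator and
halo model.

We take $\omega_{\rm th}=5$~eV, roughly the two-electron threshold in Si. To
estimate the probability above it, we approximate $\omega^3dP/d\omega$ by a
constant. We fix the constant either from the low-frequency limit,
Eq.~\ref{eq:gamma}, or from the average over the window:
\begin{equation}\label{eq:Pth}
P(\omega>\omega_{\rm th})\approx\frac{E_R\,\gamma}{\pi\omega_{\rm th}^2}
\qquad{\rm or}\qquad
\frac{E_R\,\Omega_N^2\,J}{6\Lambda\,\omega_{\rm th}^2}.
\end{equation}
The two choices give similar values (Table~\ref{tab:out}). A separate estimate comes
from integrating Eq.~\ref{eq:Popt}, which includes the true band gap and uses
neither a pseudopotential nor the Lindhard function. Both routes give
\begin{equation}\label{eq:final}
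P(\omega>5~{\rm eV})\approx4\times10^{-6}\left(\frac{E_R}{\rm eV}\right).
\end{equation}
This is about 6 times smaller than the result with $Z_{\rm ion}(k)$, and about 4
times smaller than the result with $Z=4$. Cross section limits dominated by this
energy range would weaken by similar factors.

Eq.~\ref{eq:final} is an estimate and not a bound. The sum rule limits the third
moment, whereas the event rate gives more weight to energies near threshold. It
does not by itself exclude a spectrum concentrated just above 5~eV, although
neither of our estimates is concentrated enough to restore the standard rate.

\section{Discussion}\label{sec:disc}

We have obtained two constraints on plasmon and electron production by recoiling
nuclei, Eqs.~\ref{eq:soft} and~\ref{eq:sumrule2}. Neither requires a frozen core,
the random phase approximation or a diagonal loss function. The first puts the
long-wavelength plasmon rate on a model-independent footing. Together they show
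that the standard treatment of the continuum in Si has several times too much
weight, and the Al data point to the same problem in a different material.

The discrepancy must reside in the off-diagonal terms, and it is larger than the
check reported in Ref.~\cite{KKL} suggests. A possible reason is slow convergence,
since the cancellation appears only when the reciprocal lattice sum resolves the
nodes of the valence orbitals inside the core. Using $Z_{\rm ps}(k)$ avoids this
difficulty and requires changing only one input to existing codes.

The revised spectrum is a leading-order result. We make no prediction for the total
rate below 5~eV, where the band edges matter, and a local pseudopotential also loses
accuracy toward the top of our window. The exact constraints apply to Ge, but a
numerical treatment must include its $3d$ shell. A precise rate calls for
evaluating Eq.~\ref{eq:master} with first-principles, dynamically screened
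electron--phonon matrix elements. Eqs.~\ref{eq:soft} and~\ref{eq:sumrule2} provide
two checks on such a calculation, and neutron calibration~\cite{Adams} could test
the lower rate directly.

\appendix

\section{The long-wavelength limit in quantum mechanics}\label{app:qm}

Here we rederive Eq.~\ref{eq:soft} from momentum conservation. The electron
momentum density is
$\bm\Pi(\bk)=\frac12\sum_a\{\bp_a,e^{i\bk\cdot\br_a}\}$. If ${\bf f}_a$ is the
force on electron $a$, then
\begin{equation}
i[H,\bm\Pi(\bk)]=\sum_ae^{i\bk\cdot\br_a}{\bf f}_a
+\frac{i}{4m_e}\sum_a\{\bp_a,\{\bk\cdot\bp_a,e^{i\bk\cdot\br_a}\}\}.
\end{equation}
Add $\bF_+(\bk)$, and let $A,B$ run over both electrons and ions, with positions
${\bf x}_A$. The pair forces obey ${\bf f}_{AB}=-{\bf f}_{BA}$, so
\begin{equation}
\bF_+(\bk)+i[H,\bm\Pi(\bk)]
=\frac12\sum_{A\neq B}\left(e^{i\bk\cdot{\bf x}_A}-e^{i\bk\cdot{\bf x}_B}\right)
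{\bf f}_{AB}
+\frac{i}{4m_e}\sum_a\{\bp_a,\{\bk\cdot\bp_a,e^{i\bk\cdot\br_a}\}\}.
\end{equation}
The right side is $i\bk$ contracted with the stress tensor. Its long-range part is
the Maxwell stress, which is quadratic in the electric field. A neutral crystal has
no average field, so there is no term linear in the macroscopic field. Under the
regularity property used in Sec.~\ref{sec:semi}, the stress has a finite spectral
density as $k\to0$, and
\begin{equation}\label{eq:ward}
\langle n|\bF_+(\bk)|0\rangle=-i\omega_n\langle n|\bm\Pi(\bk)|0\rangle+O(k).
\end{equation}
The spectral density of $\bm\Pi$ is
\begin{equation}\label{eq:kubo}
\lim_{k\to0}\frac{4\pi^2\alpha}{m_e^2\omega^2V}\sum_n
|\langle n|\bv\cdot\bm\Pi(\bk)|0\rangle|^2\delta(\omega-\omega_n)
=(\bv\cdot\hat\bk)^2\im\!\left(\frac{-1}{\epsilon}\right)
+|\bv\times\hat\bk|^2\im\epsilon .
\end{equation}
The transverse term is the Kubo formula. The longitudinal term follows from
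Eq.~\ref{eq:fdt} and the continuity equation
$[H,\rho(\bk)]=\bk\cdot\bm\Pi(\bk)/m_e$. Substituting Eqs.~\ref{eq:ward}
and~\ref{eq:kubo} into Eq.~\ref{eq:channels} reproduces Eq.~\ref{eq:soft}.

\section{Numerical inputs}\label{app:num}

For Si we use $n_Na_0^3=7.40\times10^{-3}$ and $k_Fa_0=0.957$. For Al the values
are $8.93\times10^{-3}$ and $0.926$. Literature values are rounded and have not
been rechecked against the primary tables, which should be used when setting
limits.

\emph{Charges.} In Hartree atomic units the potential of Ref.~\cite{AH} is
\begin{equation}
w(r)=-\frac4r\,{\rm erf}(\sqrt b\,r)+(v_1+v_2r^2)\,e^{-br^2},
\end{equation}
with $b=0.6102$, $v_1=3.042$ and $v_2=-1.372$. Its transform is
\begin{equation}
w(k)=e^{-k^2/4b}\left\{-\frac{16\pi}{k^2}+\left(\frac\pi b\right)^{3/2}
\left[v_1+\frac{v_2}{b}\left(\frac32-\frac{k^2}{4b}\right)\right]\right\},
\end{equation}
which gives Eq.~\ref{eq:Zps}. We take $Z_{\rm ion}=14-f_{\rm core}$, with the
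Si$^{4+}$ form factor of Ref.~\cite{ITC}. The static X-ray form factors for the five
shells in Table~\ref{tab:in} are 10.73, 8.66, 8.02, 7.45 and 7.25~\cite{LZD}.
Subtracting $f_{\rm core}$ gives $f$.

\emph{Loss function.} With $z=k/2k_F$, the static Lindhard function is
\begin{equation}
\epsilon(k,0)=1+\frac{4\alpha m_ek_F}{\pi k^2}
\left[\frac12+\frac{1-z^2}{4z}\ln\left|\frac{1+z}{1-z}\right|\right].
\end{equation}
The Kramers--Kronig relation gives $I(k)=1-1/\epsilon(k,0)-\Delta(k)$, where
$\Delta$ is the contribution from $\omega>\Lambda$. We chose $\Lambda$ at the upper
edge of the continuum for the (111) shell, so $\Delta=0$ for $ka_0\le1.06$. At
larger $k$ we set $|\epsilon|\simeq1$ in $\Delta$ and use
$\im\epsilon=\alpha m_ek_F^2(1-y^2)/k^3$, with $y=m_e\omega/(kk_F)-z$. Writing
$y_\Lambda$ for the value at $\omega=\Lambda$,
\begin{equation}
\Delta(k)\simeq\frac{2\alpha m_ek_F^2}{\pi k^3}\left[
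(1-z^2)\ln\frac{1+z}{y_\Lambda+z}+z(1-y_\Lambda)-\frac{1-y_\Lambda^2}{2}\right].
\end{equation}
This is below 0.06 for every entry in Table~\ref{tab:in}. We obtain $J$ by the
trapezoidal rule on $k=0$ and the tabulated points, and $L$ by the same rule with
steps of $0.25/a_0$.

\emph{Optical data.} The region below 6~eV contributes about
$0.5\times10^4~{\rm eV}^4$ to $\int d\omega\,\omega^3\im\epsilon$~\cite{Aspnes}. At
higher energies we use~\cite{Palik}
\begin{center}
\begin{tabular}{c|ccccccccc}
$\omega$ [eV] & 6 & 8 & 10 & 14 & 18 & 20 & 25 & 30 & 40\\
\hline
$\im\epsilon$ & 5.9 & 1.9 & 0.85 & 0.35 & 0.20 & 0.095 & 0.033 & 0.024 & 0.019
\end{tabular}
\end{center}
These values contribute $3.3\times10^4~{\rm eV}^4$ up to $\Lambda$. Dividing the
total by $\pi\omega_p^4/6=4.0\times10^4~{\rm eV}^4$ gives $J_T\approx0.95$. Even a
factor of two error in these data would leave the standard prediction nearly four
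times too large. For Eq.~\ref{eq:Popt}, the integrals of $\im\epsilon$ and
$\im(-1/\epsilon)$ from 5~eV to $\Lambda$ are about 23~eV and 22~eV.

\end{document}
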